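\documentclass[aps,twocolumn,nofootinbib,showpacs,prd]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Critical Scaling in a Collapsing Anisotropic Distribution of Axion Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{04.20.Dw, 04.20.Fy, 95.35.+d}


\begin{abstract}
We study the homogeneous collapse of an Axion field and a perfect fluid in all Bianchi geometries of class A. The Axion has its full cosine potential and may also interact with curvature or with the fluid. No integrability is assumed. Under an explicit condition on the interaction, which always holds for dust and radiation, the end state is controlled by the limit $Q$ of the Axion momentum. The threshold $Q=0$ is a closed set of measure zero, and every singular solution off it ends in a Kasner singularity. In the generic types VIII and IX we prove a critical law at this threshold from the exact field equations. The layer $|Q|\le\epsilon$ has measure of order $\epsilon$, and in this layer the Mixmaster oscillations typically stop at a scale factor $a_*=\exp(-s/|Q|)$ with $s$ of order one. For uniform ensembles posed late in the collapse we find the limiting distributions of $s$ and of the final Kasner exponents. They are independent of the potential, the interaction and the fluid.
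\end{abstract}

\maketitle

\section{Introduction}
The singularity theorems of General Relativity show that a sufficiently advanced collapse leaves spacetime incomplete \cite{penrose}, but they do not describe its last stage. That description has come largely from homogeneous models. The dust ball of Oppenheimer and Snyder shrinks isotropically to zero volume \cite{os}. In a generic anisotropic vacuum geometry the three axes instead take turns at expanding, in an endless sequence of Mixmaster oscillations \cite{bkl,misner}. A massless scalar field brings this sequence to an end \cite{bk,berger}, as Ringstr\"om proved for the equivalent stiff fluid \cite{ring1}. \\

Scalar fields are also candidates for Dark Matter, the Axion being the best known example \cite{marsh}, and their collapse displays critical phenomena \cite{chop}. Chakrabarti \cite{sc} studied the flat isotropic collapse of an Axion and a fluid for three kinds of interaction. He truncated the potential at quartic order, required the scalar equation to be integrable, and read off the fluid from the Einstein equations. He obtained singular and bouncing solutions, reported that an interaction with matter removes the singularity, and suggested that a critical phenomenon underlies the outcome. Another integrability condition was used recently in Ref.~\cite{aarif}. Such conditions select special solutions, so they cannot decide what is typical or what happens near a threshold. \\

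Without an ansatz, Giamb\`o, Giannoni and Magli showed that isotropic scalar collapse is generically singular for a class of potentials \cite{ggm}. Conditions for the oscillations to stop in the presence of dust or a potential are discussed in Refs.~\cite{ali,mercati}. The most complete rigorous analysis known to us is that of Ringstr\"om \cite{ring2}, for a self-interacting scalar without fluid in Bianchi class A. There the solutions are divided into a matter dominated class, which converges, and a vacuum dominated class, which oscillates in types VIII and IX unless there is extra symmetry. Our concern is the passage between the two. Kirillov and Melnikov \cite{km} treated it in the approximation where spatial curvature is replaced by hard walls and the scalar momentum is constant. Their billiard already exhibits a time scale inversely proportional to that momentum, and they argued that the hyperbolic measure is established when the momentum is small. We take from that picture the Misner--Chitre invariant and its Liouville ensemble \cite{misner,km,montani}. \\

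We prove a critical law for the exact equations, in which the walls are soft, the scalar momentum is not conserved, and the location of the threshold depends on the whole chaotic history. To our knowledge no such law has been proved before, even without a fluid. It applies to the three models of Ref.~\cite{sc}: (a) a minimally coupled Axion, (b) an Axion coupled to curvature, and (c) an Axion coupled to ordinary matter. We develop the argument for a general interaction and then take up these cases in turn.

\section{Theoretical Setup and Methodology}
We set $8\pi G_N=1$ and work in the Einstein frame, with
\begin{equation}
ds^2=dt^2-\sum_i a_i(t)^2(\varpi^i)^2,
\end{equation}
where $d\varpi^1=n_1\varpi^2\wedge\varpi^3$ and cyclically, and $n_i\in\{0,\pm1\}$. Type IX has $n=(1,1,1)$ and type VIII has $n=(-1,1,1)$. The geometry of Ref.~\cite{sc} is the case $n=0$, $a_1=a_2=a_3$.

The matter is a canonical scalar $\psi$ with potential $V(\psi)$, and a comoving fluid of density $\rho=h(\psi)a^{-3(1+w)}$ and pressure $w\rho$. Here $a^3=a_1a_2a_3$ and $0\le w<1$. The functions $V$ and $h$ are smooth and non-negative. For some $\lambda\ge0$ they satisfy
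\begin{gather}
V+|V_\psi|+|V_{\psi\psi}|\le C,\nonumber\\
h+|h_\psi|+|h_{\psi\psi}|\le Ce^{\lambda|\psi|},\nonumber\\
2\delta:=3(1-w)-\sqrt6\,\lambda>0.\label{hyp}
\end{gather}
Throughout, $C$ and $c$ are positive constants that may change from line to line, and $X_\pm=\max(\pm X,0)$.

Write $a_i=e^{-\Omega+e_i\cdot\beta}$, with $\beta\in\mathbb R^2$, $e_{1,2}=(1,\pm\sqrt3)$ and $e_3=(-2,0)$. Put $\zeta=\psi/\sqrt6$ and $z=(\beta,\zeta)$. A prime denotes $d/d\tau=a^3d/dt$, and the momenta are $P=\Omega'$ and $\xi=z'=(p,\Pi)$. The field equations are
\begin{equation}\label{eom}
P^2=|\xi|^2+W,\quad P'=\tfrac12\partial_\Omega W,\quad \xi'=-\tfrac12\nabla_zW,
\end{equation}
where $W=G+Z$ and, with $N_i=n_ia_i^2$,
\begin{align}
12\,G&=\sum_iN_i^2-2\sum_{i<j}N_iN_j,\nonumber\\
3Z&=e^{-6\Omega}V+e^{-3(1-w)\Omega}h.
\end{align}

Outside type IX we may arrange $N_1\le0\le N_2,N_3$, and then $G\ge0$. In type IX, Schur's inequality for $X_i=N_i^{2/3}$ gives
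\begin{align*}
\sum X_i^3+3X_1X_2X_3&\ge\sum_{i<j}X_iX_j(X_i+X_j)\\
&\ge2\sum_{i<j}N_iN_j,
\end{align*}
so $G\ge-e^{-4\Omega}/4$. Hence in all types $E=(P^2+e^{-4\Omega}/4)^{1/2}$ satisfies, during contraction,
\begin{equation}\label{E}
|\xi|\le E,\qquad \frac{dE^2}{d\Omega}\le-4G-e^{-4\Omega}\le0.
\end{equation}
We shall also use
\begin{equation}\label{pair}
|N_iN_j|\le e^{-4(\Omega-|\beta|)},\qquad i\ne j.
\end{equation}

The contraction rate $\Theta=-\dot a/a=e^{3\Omega}P$ obeys the Raychaudhuri equation, in either of the forms
\begin{align}
\dot\Theta&=\Theta^2+\frac{2|\xi|^2}{a^6}+\frac{1+3w}{6}\rho-\frac V3\label{ray1}\\
&=\frac{3|\xi|^2+G}{a^6}+\frac{1+w}{2}\rho.\label{ray2}
\end{align}
Let $\Theta_c=(\sup V/3)^{1/2}$. If $\Theta$ ever exceeds $\Theta_c$, then $\dot\Theta\ge\Theta^2-\Theta_c^2$ forces the solution to end at a finite time $t_s$. Moreover $\Omega\to\infty$, since otherwise Eq.~(\ref{E}) would bound all the variables. Conversely, suppose that $\Theta\le\Theta_c$ on a finite time interval. Then Eq.~(\ref{ray1}) bounds $\Theta$ from below and bounds $\int|\xi|^2dt$. So $z$ and $\xi$ stay bounded, and the solution extends. The singular solutions are therefore exactly those that reach $\Theta>\Theta_c$.

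From that moment on, $\Omega$ can serve as time:
\begin{equation}\label{ham}
\frac{dz}{d\Omega}=\frac{\xi}{P},\qquad\frac{d\xi}{d\Omega}=-\frac{\nabla_zW}{2P}.
\end{equation}
These are Hamilton's equations for $P=(|\xi|^2+W)^{1/2}$. Let $\mathcal S_T\subset\mathbb R^6$ be the open set of data at $\Omega=T$ with $\Theta>\Theta_c$. The flow embeds $\mathcal S_T$ in every later such set. Their union $\mathcal S$ is the space of singular solutions, and each compact subset of $\mathcal S$ lies in one $\mathcal S_T$. By Liouville's theorem the measure $\mu=d^3z\,d^3\xi$ on $\mathcal S$ does not depend on $T$ \cite{ghs}. Our method is to evaluate it at a time when the set in question has a simple shape. \\

\noindent\textbf{Result 1.} \emph{Under Eq.~(\ref{hyp}), the limit $Q=\lim\Pi$ exists and is continuous on $\mathcal S$. The closed set $\{Q=0\}$ has measure zero. If $Q\ne0$, then as $t\to t_s$}
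\begin{equation}\label{kasner}
a_i\sim c_i(t_s-t)^{\kappa_i},\qquad\psi\sim-q\ln(t_s-t),
\end{equation}
\emph{where $\sum\kappa_i=\sum\kappa_i^2+q^2=1$, $q$ has the sign of $Q$, and $\kappa_i>0$ whenever $n_i\neq0$. The Ricci scalar then diverges.} \\

Thus $Q=0$ is the threshold between $\psi\to+\infty$ and $\psi\to-\infty$. To describe its neighborhood in types VIII and IX, let $K\subset\mathcal S_T$ be compact and set $K_\epsilon=K\cap\{|Q|\le\epsilon\}$. Let $\Omega_*=-\ln a_*$ be the last value of $\Omega$ at which some $\dot a_i\ge0$, or $T$ if there is none after $T$. It marks the end of the oscillations.

Put $L=\Omega+L_0$, with a constant $L_0\ge0$, and define
\begin{gather}
b=\beta/L,\quad x_i=L-e_i\cdot\beta,\quad R^2=L^2-|\beta|^2,\nonumber\\
J^2=(L|\xi|-\beta\cdot p)^2-\Pi^2R^2.\label{J}
\end{gather}
The triangle $\Delta=\{b:e_i\cdot b\le1\text{ for all }i\}$ is inscribed in the unit circle. The quantity $J$ is the one conserved in the hard wall approximation. Taking $L_0=0$, let $M_T$ be the compact set of data at $\Omega=T$ with
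\begin{gather}
J\le1,\qquad 0\le\zeta\le1,\nonumber\\
x_i\ge\sqrt T,\quad|p|\ge T^{-2},\quad|\Pi|\le T^{-1}.\label{MT}
\end{gather}
The cutoffs on $x_i$ and $p$ remove a vanishing fraction of the data with $b\in\Delta$ as $T\to\infty$. Finally, define
\begin{equation}\label{Phi}
\Phi(s)=\frac{s^2}{\pi^2}\iint\frac{d^2b\,d^2v}{(1-|v|^2)^2},
\end{equation}
where the integral runs over all $b,v\in\Delta$ with
\[
s^2\big(|b-v|^2-|b\wedge v|^2\big)\le1-|v|^2.
\]
We shall see that $\Phi$ is continuous, with $\Phi(0^+)=0$ and $\Phi(\infty)=1$. Our main result is the following. \\

\noindent\textbf{Result 2.} \emph{Assume Eq.~(\ref{hyp}) and type VIII or IX.}

\emph{(i) For every compact $K\subset\mathcal S$ we have $\mu(K_\epsilon)\le C\epsilon$ and}
\[
\lim_{s\to\infty}\limsup_{\epsilon\to0}\frac1\epsilon\,\mu\big\{K_\epsilon:\ |Q|\Omega_*\notin[s^{-1},s]\big\}=0.
\]

\emph{(ii) Let $K=M_T$, and let $\epsilon\to0$ and then $T\to\infty$. Then $\mu(K_\epsilon)/\epsilon\to2\pi^2$. For the normalized measure on $K_\epsilon$ and every $s>0$,}
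\begin{equation}\label{law1}
\mathrm{Prob}\big(|Q|\ln(1/a_*)\le s\big)\to\Phi(s).
\end{equation}
\emph{The law of the final Kasner exponents tends weakly to}
\begin{equation}\label{law2}
\frac{d\kappa_1\,d\kappa_2}{2\pi(\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1)^{3/2}},\qquad\kappa_i>0.
\end{equation}

In (ii) we mean that the upper and lower limits in $\epsilon$ both tend to the stated value as $T\to\infty$. In particular, suppose that a compact set $K$ contains one $M_T$ with $T$ large. Then $c\epsilon\le\mu(K_\epsilon)\le C\epsilon$ for small $\epsilon$, and $\ln(1/a_*)$ is of order $1/|Q|$ in probability on $K_\epsilon$.

\section{End State of a Generic Collapse}
Fix a compact $K\subset\mathcal S_T$, with $T\ge1$. The estimates up to Eq.~(\ref{Q}) are uniform on $K$. By Eq.~(\ref{ray1}), $d\ln\Theta/d\Omega\ge1-\Theta_c^2/\Theta^2\ge c$, so $\int V\Theta^{-2}d\Omega\le C$. For $\chi=e^{-4\Omega}/P^2$ the same equation gives
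\[
\frac{d\ln\chi}{d\Omega}\le\frac{2V}{3\Theta^2}-\frac{4|\xi|^2}{P^2}.
\]
Hence $\chi$ and $\int\chi|\xi|^2P^{-2}d\Omega$ are both at most $C\chi(T)$. Since $|\xi|^2/P^2\le1+\chi/4$, the integral of $(|\xi|/P-1)_+$ is bounded. For $\Omega_2\ge\Omega_1\ge T$ we obtain
\begin{equation}\label{speed}
E\le CP,\qquad|z(\Omega_2)-z(\Omega_1)|\le\Omega_2-\Omega_1+C.
\end{equation}
Thus $|\zeta|\le\Omega+C$. By Eq.~(\ref{hyp}), $Z$ and its first two derivatives are $O(e^{-2\delta\Omega})$ within unit distance of the solution.

Although $P$ may become very small, it enters $d\Pi^2/d\Omega=-(\Pi/P)\partial_\zeta Z$ only through the bounded ratio $\Pi/P$. So $\Pi^2$ converges, and by continuity so does $\Pi$. We have
\begin{equation}\label{Q}
|\Pi^2-Q^2|\le Ce^{-2\delta\Omega},\qquad|\Pi-Q|\le Ce^{-\delta\Omega}.
\end{equation}
The second bound follows from the first if $\Pi Q\ge0$. Otherwise $\Pi$ has a later zero, and then $\Pi$ and $Q$ are both $O(e^{-\delta\Omega})$. The uniform convergence makes $Q$ continuous.

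At time $\Omega$, the set $K\cap\{Q=0\}$ lies in the region $|z|\le C\Omega$, $|p|\le C$, $|\Pi|\le Ce^{-\delta\Omega}$. Its measure is at most $C\Omega^3e^{-\delta\Omega}$ for every $\Omega$, and is therefore zero. The same argument applies within the isotropic solutions, with the measure $d\zeta\,d\Pi$. \\

Now let $Q\ne0$. By Eq.~(\ref{E}), $P\to P_\infty\ge|Q|$ and $G$ is integrable. Also
\[
\limsup|p|^2/P^2\le1-Q^2/P_\infty^2<1,
\]
so the products in Eq.~(\ref{pair}) decay exponentially. Each $N_i^2$ is then integrable, and $p/P$ has a limit $v_\infty$ with $|v_\infty|<1$. Put
\begin{equation}\label{kappa}
\kappa_i=\tfrac13(1-e_i\cdot v_\infty),\qquad q=\sqrt{2/3}\;Q/P_\infty.
\end{equation}
Any two of the $\kappa_i$ have a positive sum. Integrability of $N_i^2$ gives $\kappa_i\ge0$ if $n_i\ne0$.

Suppose that $n_1\ne0$ and $\kappa_1=0$. Then $\kappa_2,\kappa_3>0$, and Eq.~(\ref{eom}) gives
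\[
(\ln a_1)''=-\tfrac12N_1^2+O(e^{-c\tau}).
\]
Since $(\ln a_1)'\to0$, it follows that $(\ln a_1)'\ge-Ce^{-c\tau}$. So $a_1$ is bounded away from zero, which contradicts integrability. All the $N_i$ therefore decay exponentially, and the momenta converge exponentially.

Integrating $dt=e^{-3\Omega}d\Omega/P$ now gives Eq.~(\ref{kasner}), and the constraint gives the Kasner relations. As $V$ and $\rho$ are $o(a^{-6})$, the Ricci scalar grows in magnitude like $\dot\psi^2\sim q^2(t_s-t)^{-2}$. This proves Result 1.

\section{Estimates for the Oscillating Phase}\label{osc}
In this section and the next two, the type is VIII or IX. By Eqs.~(\ref{pair}) and (\ref{speed}) and the bound $G\le P^2\le C$, the $N_i$ are uniformly bounded on solutions in $K$. We may therefore choose $L_0$ so that $x_i\ge3/2$ and $\delta L\ge1$ for all $\Omega\ge T$. In particular, $b$ stays in $\Delta$.

We first show that $J$ cannot grow appreciably. Let $D=LP-\beta\cdot p$. Then $(R^2)'=2D$ and
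\[
D'=\Pi^2+W+\tfrac12(L\partial_\Omega+\beta\cdot\nabla_\beta)W.
\]
The contribution of $Z$ is non-positive, because $\partial_\Omega Z\le-2\delta Z$. Put $y_i=x_i-\frac12\ge1$ and $\nu_i=|N_i|=e^{2L_0-2x_i}$. The contribution of $G$ is at most $-Y/6$, where
\[
Y=\sum_iy_i\nu_i^2-\sum_{i\ne j}y_i\nu_i\nu_j.
\]
Order the indices so that $y_1\le y_2\le y_3$. Both $\nu_i$ and $y_i\nu_i$ then decrease with $i$. There are two cases.

If $y_2-y_1\ge2$, the ratios $\nu_2/\nu_1$ and $y_2\nu_2/(y_1\nu_1)$ are at most $3e^{-4}<1/6$. Each of the six cross terms is then at most $y_1\nu_1^2/6$, and $Y\ge0$.

If $y_2-y_1<2$, the terms involving only the indices $1,2$ add up to $(\nu_1-\nu_2)(y_1\nu_1-y_2\nu_2)\ge0$. Each of the other four cross terms is at most $3L\nu_1\nu_3$. Moreover $\nu_2\ge e^{-4}\nu_1\ge e^{-4-2\Omega}$, so that $\nu_1\nu_3=e^{-6\Omega}/\nu_2\le e^{4-4\Omega}$.

In both cases
\begin{equation}
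D'\le\Pi^2+CLe^{-4\Omega}.
\end{equation}
We also have $D_+\le CLP$, $D_-\le L(E-P)\le Le^{-2\Omega}$ and $|Q|\le E\le CP$. Using Eq.~(\ref{Q}), the function $I=D_+^2-Q^2R^2$ therefore satisfies
\[
\frac{dI}{d\Omega}=\frac{2D_+(D'-Q^2)+2Q^2D_-}{P}\le CL^2e^{-\delta\Omega}.
\]
Since $0\le L|\xi|-\beta\cdot p\le D_++Le^{-2\Omega}$, we have $J^2\le I+CL^2e^{-\delta\Omega}$. For $\Omega_2\ge\Omega\ge T$ this yields
\begin{equation}\label{mono}
J(\Omega_2)^2\le I+CL^2e^{-\delta\Omega}\le CL^2(P^2+e^{-\delta\Omega}),
\end{equation}
where the last two expressions are evaluated at $\Omega$. In particular, $J$ is bounded on $K$ by a constant $J_0$ for all time. \\

For $K=M_T$ all the constants so far can be taken independent of large $T$. Indeed, Eq.~(\ref{MT}) gives $L-|\beta|\ge\sqrt T$, $|\xi|\le CT^{-1/2}$ and $W=O(e^{-c\sqrt T})$ initially. So $P(T)\ge T^{-2}/2$, the rate $\Theta(T)$ is large, and $\chi(T)$ is small. By Eqs.~(\ref{E}), (\ref{pair}) and (\ref{speed}), $\sum N_i^2\le C/T$ at all later times, which permits $L_0=0$. Finally $I(T)\le1+o(1)$, so we may take $J_0=1+o(1)$.

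The same reasoning holds for any fixed $L_0$ and any fixed initial bound on $J$. That bound then increases by only $o(1)$. We call this the \emph{late data estimate}. \\

Next we compute phase space volumes. At fixed $\beta$ and $\Pi$, regard $(|\xi|,p)$ as a momentum of mass $|\Pi|$ in $2+1$ dimensions. By Eq.~(\ref{J}), $J/R$ is the length of its spatial part in the rest frame of $(L,\beta)$. The set $\{p:J\le J_1\}$ is thus an ellipse with semi-axes $J_1/R$ and $LJ_1/R^2$. For $B\subset\Delta$ it follows that
\begin{gather}
\mathrm{vol}\{(\beta,p):b\in B,\ J\le J_1\}=\pi J_1^2\,\mathcal A(B),\label{vol}\\
\mathcal A(B)=\int_B\frac{d^2b}{(1-|b|^2)^{3/2}}.\nonumber
\end{gather}
This is the hyperbolic area, and $\Delta$ is an ideal triangle, so $\mathcal A(\Delta)=\pi$.

Let $B_\theta=\{b\in\Delta:\min_i(1-e_i\cdot b)\le\theta\}$. On $\Delta\setminus B_\theta$ we have $|b|\le1-\theta$. In $\Delta$, the quantity $1-|b|$ is comparable to the distance $r$ from the nearest vertex. Integrating $r^{-3/2}\min(r,\theta)\,dr$ gives
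\begin{gather}
\mathcal A(B_\theta)\le C\theta^{1/2},\nonumber\\
\mathcal A\big(B_\theta\cap\{1-|b|\ge d\}\big)\le C\theta d^{-1/2}.\label{area}
\end{gather}

Lastly we bound the sensitivity to initial data. Call a solution \emph{tame} on an interval if
\begin{equation}\label{tame}
L-|\beta|\ge\sqrt\Omega,\qquad P\ge\Omega^{-2}
\end{equation}
there. Suppose that for some large $T'$ a solution passes the test
\begin{equation}\label{test}
b(T')\notin B_{4/\sqrt{T'}},\qquad|p(2T')|\ge3T'^{-2}.
\end{equation}
By Eqs.~(\ref{speed}) and (\ref{E}) it is then tame on $[T',2T']$, with a factor $2$ to spare in both inequalities.

Take a solution that is tame on $[T_a,T_b]$, with $T_a$ large, and put
\[
g=\Big(\sum N_i^2+e^{-2\delta\Omega}\Big)\Big/P^2.
\]
By Eqs.~(\ref{pair}) and (\ref{tame}), $g-12G/P^2$ is uniformly bounded and integrable. Also $G/P^2\le1$, and Eq.~(\ref{E}) gives $G/P^2\le-C\,d\ln E/d\Omega$. Hence
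\begin{equation}
g\le C,\qquad\int_{T_a}^{T_b}g\,d\Omega\le C\ln T_b.
\end{equation}
Furthermore $|d\ln P/d\Omega|\le Cg$ and $|d\ln g/d\Omega|\le C$.

Consider deviations $(\hat z,\hat\xi)$ from this solution in the tube $|\hat z|+|\hat\xi|/P\le c$. There $|\nabla W|+|\nabla^2W|\le CgP^2$, and for small $c$ the Hamiltonian stays within a factor $2$ of $P$. Differentiating the right sides of Eq.~(\ref{ham}) gives
\[
\Big|\frac{d\hat z}{d\Omega}\Big|\le C\Big(\frac{|\hat\xi|}P+g|\hat z|\Big),\quad
\Big|\frac{d\hat\xi}{d\Omega}\Big|\le Cg\big(P|\hat z|+|\hat\xi|\big).
\]
For a weight $0<\omega(\Omega)\le C$, consider the norm $|\hat z|+|\hat\xi|/(\omega P)$. In either time direction it grows by at most the factor
\begin{equation}\label{gron}
\Gamma=\exp\Big[C\int_{T_a}^{T_b}\Big(\omega+\frac g\omega+\Big|\frac{d\ln\omega}{d\Omega}\Big|\Big)d\Omega\Big].
\end{equation}
A deviation whose initial norm is a sufficiently small multiple of $1/\Gamma$ never leaves the tube.

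We use two weights. The choice $\omega=T_b^{-1/2}$ gives
\begin{equation}\label{G1}
\ln\Gamma\le C\sqrt{T_b}\,\ln T_b.
\end{equation}
For the second, let $\mathcal E\subset[T_a,T_b]$ be the set of times at which $\min x_i\le2\ln T_b$, and assume $\delta T_a\ge4\ln T_b$. Outside $\mathcal E$ we have $g\le CT_b^{-4}$. With $\omega=\sqrt g+1/T_b$, the integrand in Eq.~(\ref{gron}) is $O(1/T_b)$ outside $\mathcal E$ and bounded on $\mathcal E$. This gives
\begin{equation}\label{G2}
\ln\Gamma\le C(1+|\mathcal E|).
\end{equation}

\section{Width of the Critical Layer}
We begin with the upper bound, which we evaluate at $\Omega=S:=\epsilon^{-2/5}$. On $K_\epsilon$ we have $|\Pi(S)|\le\epsilon+o(\epsilon)$ and $J(S)\le J_0$. It remains to confine $\zeta(S)$.

Write $J=J(S)$, and ignore the null set $J=0$. By Eq.~(\ref{mono}),
\[
P\ge cJ/L,\qquad J\ge cLe^{-\delta\Omega/2}
\]
at all $\Omega\in[T,S]$ beyond $\Omega_J=C+C(-\ln J)_+$. At these times
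\[
\Big|\frac{d\zeta}{d\Omega}\Big|\le\frac{CL(\epsilon+e^{-\delta\Omega})}{J}\le\frac{CL\epsilon}J+Ce^{-\delta\Omega/2}.
\]
At earlier times $|d\zeta/d\Omega|\le C$. Therefore
\begin{equation}\label{drift}
|\zeta(S)-\zeta(T)|\le C\Big[(\Omega_J-T)_++e^{-\delta T/2}+\frac{\epsilon^{1/5}}J\Big].
\end{equation}
By Eq.~(\ref{vol}), the volume element of $J$ is $2\pi^2J\,dJ$. The range of $\zeta(S)$ multiplied by $J$ is bounded. So for $J_1\le J_0$,
\begin{equation}\label{smallJ}
\mu\{K_\epsilon:J(S)\le J_1\}\le C\epsilon J_1.
\end{equation}
Taking $J_1=J_0$ proves $\mu(K_\epsilon)\le C\epsilon$.

Let $K'_\epsilon$ be the part of $K_\epsilon$ with $J(S)>J_1$. On it, $\zeta(S)$ lies in an interval whose length $\ell$ is independent of small $\epsilon$. For $K=M_T$ and $J_1=1/T$, Eq.~(\ref{drift}) allows $\ell=1+o(1)$ as $T\to\infty$. \\

The lower bound is more delicate, because the chaotic evolution might deplete a very thin layer around $Q=0$. We build the layer in steps. Let $K=M_T$ and
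\[
T_j=2^jT,\qquad\epsilon_j=e^{-\delta T_j/4},\qquad\epsilon_{j+1}=\epsilon_j^2.
\]
We construct sets $X_j\subset M_T$ of solutions that are tame on $[T,T_j]$ and satisfy $|\Pi(T_j)|\le\epsilon_j$. The first set $X_0$ is defined at $\Omega=T$ by
\begin{gather*}
J^2\le1-1/T,\qquad1/T\le\zeta\le1-1/T,\\
x_i\ge2\sqrt T,\qquad|p|\ge2T^{-2},\qquad|\Pi|\le\epsilon_0.
\end{gather*}
By Eqs.~(\ref{vol}) and (\ref{area}), $\mu(X_0)/\epsilon_0=2\pi^2-o(1)$. Given $X_j$ and any $0<\eta\le\epsilon_{j+1}$, we perform three operations.

First, we discard the solutions that fail the test (\ref{test}) at $T'=T_j$. On $X_j$ we have $|Q|\le2\epsilon_j$, so Eq.~(\ref{Q}) and tameness give $|\zeta(T_j)|\le2$. The first condition of the test therefore removes a measure at most $C\epsilon_jT_j^{-1/4}$. For the second we use $|z(T_{j+1})|\le CT_j$ and $|\Pi|\le2\epsilon_j$. It removes at most $C\epsilon_jT_j^{3}T_j^{-4}$.

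Second, we select a slab. By Eq.~(\ref{Q}), $|\Pi(T_{j+1})|\le\epsilon_j+C\epsilon_j^4$. This range is covered by at most $\epsilon_j(1+2\epsilon_j)/\eta$ intervals of length $2\eta$. We keep the solutions in the interval that carries the largest measure.

Third, we translate these data in $\Pi$ at time $T_{j+1}$, so that the interval becomes $[-\eta,\eta]$, and evolve them back to $T$. This preserves the measure. The translation is at most $2\epsilon_j$. By Eq.~(\ref{G1}), it changes $z$, $\xi$ and $P$ on the whole of $[T,T_{j+1}]$ by at most
\[
\epsilon_j\exp\big(C\sqrt{T_j}\ln T_j\big)\le\epsilon_j^{1/2}.
\]

Call the resulting set $X_j(\eta)$, and put $X_{j+1}=X_j(\epsilon_{j+1})$. The displacements made from step $i$ onward add up to at most $2\epsilon_i^{1/2}$, which is exponentially small in $T_i$. They cannot exhaust the spare factor $2$ on $[T_i,T_{i+1}]$, nor the margin between $X_0$ and $M_T$. So the new solutions lie in $M_T$ and are tame, and the induction continues. We have shown that
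\[
\frac{\mu(X_j(\eta))}\eta\ge\frac1{1+2\epsilon_j}\Big(\frac{\mu(X_j)}{\epsilon_j}-CT_j^{-1/4}\Big).
\]
The sums $\sum\epsilon_j$ and $\sum T_j^{-1/4}$ tend to zero as $T\to\infty$. Hence the left side is at least $2\pi^2-o(1)$, uniformly in $j$ and $\eta$.

For small $\epsilon$, take $\eta=\epsilon-\epsilon^{3/2}$ and choose $j$ with $\epsilon_{j+2}<\eta\le\epsilon_{j+1}$. On $X_j(\eta)$, Eq.~(\ref{Q}) gives $|Q|\le\eta+C\epsilon_{j+2}^2\le\epsilon$. Consequently
\begin{equation}\label{lower}
\liminf_{\epsilon\to0}\frac{\mu(K_\epsilon)}\epsilon\ge2\pi^2-o(1),\qquad K=M_T.
\end{equation}

\section{Scaling of the Last Oscillation}
Let $K$ again be any compact set. Fix $\sigma>0$ and put $T_b=\sigma/\epsilon$. By this time $\zeta$ may have spread over a long interval, so a direct volume estimate is too weak. We therefore compare each solution in $K'_\epsilon$ with a \emph{free partner}. This is the solution with $V=h=0$ that has the same $(\beta,p,\Pi)$ at $\Omega=S$.

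Discard the solutions with $\min x_i(S)<\sqrt S$ or $|p(S)|<S^{-2}$. They have measure $o(\epsilon)$. By the late data estimate, the partners of the others remain for all $\Omega\ge S$ in
\[
\mathcal D=\{b\in\Delta,\ J\le J_0+o(1),\ |\Pi|\le\epsilon+o(\epsilon)\}.
\]
The free flow conserves $\Pi$ and preserves $d^2\beta\,d^2p$. So for any set $\mathcal U$ of values of $(\beta,p,\Pi)$,
\begin{equation}\label{free}
\mu\{\text{partner in }\mathcal U\text{ at time }\Omega\}\le\ell\,\mathrm{vol}(\mathcal U\cap\mathcal D).
\end{equation}

Apply the test (\ref{test}) to the partners at all the times $T'=2^jS$. The failures have total measure at most $C\epsilon S^{-1/4}$, and the remaining partners are tame. By Eq.~(\ref{area}), the tame partners for which a given time $\Omega$ belongs to $\mathcal E$ have measure at most $C\epsilon\,\Omega^{-3/4}\ln T_b$. Integrating over $\Omega$ gives
\[
\int|\mathcal E|\,d\mu\le C\epsilon\,T_b^{1/4}\ln T_b.
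\]
Hence $|\mathcal E|\le T_b^{1/3}$ outside a further set of measure $o(\epsilon)$.

Inside the tube around such a partner, the true $(\beta,p,\Pi)$ satisfies the free equations up to an error $O(T_b^Ce^{-2\delta S})$. By Eq.~(\ref{G2}) this error is amplified by at most $\exp(C\epsilon^{-1/3})$, whereas $S=\epsilon^{-2/5}$. So the solution stays in the tube, and at $T_b$ it differs from its partner by at most $e^{-\delta S}$. \\

At $\Omega=T_b$ introduce $k=Lp$ and $u=\Pi/\epsilon$. In the variables $(b,k,u)$ the solution and its partner differ by $o(1)$, and
\[
d^2\beta\,d^2p\,d\Pi=\epsilon\,d^2b\,d^2k\,du.
\]
Put $s=\sigma|u|$, $k^0=(|k|^2+s^2)^{1/2}$ and $v=k/k^0$. As $\epsilon\to0$, Eq.~(\ref{J}) becomes
\begin{align}
J^2&=(k^0-b\cdot k)^2-s^2(1-|b|^2)\nonumber\\
&=\frac{s^2}{1-|v|^2}\big(|b-v|^2-|b\wedge v|^2\big).\label{Js}
\end{align}
The set $\{b\in\Delta,\ J\le J_0\}$ has $(b,k)$ volume $\pi^2J_0^2$. Since $d^2k=s^2(1-|v|^2)^{-2}d^2v$, the fraction of it with $v\in\Delta$ is exactly $\Phi(s/J_0)$.

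This also gives the stated properties of $\Phi$. By Eq.~(\ref{vol}) we may restrict $b$ to a compact part of the interior of $\Delta$, with an error that is small uniformly in $s$. There $k$ is bounded for bounded $s$, and dominated convergence gives continuity. As $s\to0$, $v\to k/|k|$, which lies outside $\Delta$ for almost every $k$. So $\Phi(0^+)=0$. Since $|b\wedge v|\le|b||b-v|$, Eq.~(\ref{Js}) gives
\begin{equation}\label{vb}
|v-b|\le\frac{J}{s\sqrt{1-|b|^2}},
\end{equation}
and so $\Phi(\infty)=1$.

The position of $v$ decides whether the oscillations have ended. Restrict $(b,k,u)$ to a compact set on which $u\neq0$, $b\notin\partial\Delta$ and $v\notin\partial\Delta$. This loses an arbitrarily small volume. On such a set $L^2W\to0$, so $p/P\to v$ uniformly. If $v\notin\Delta$, some axis is expanding at $T_b$, because $d\ln a_i/d\Omega=e_i\cdot p/P-1$. Then $\Omega_*>T_b$.

If instead $v\in\Delta$, choose a small closed ball around $v$ in the interior of $\Delta$. As long as $p/P$ stays in this ball we have $x_i\ge c\Omega$, so the first derivatives of $W$ are $O(e^{-c\Omega})$. Also $P\ge c|Q|\ge c\epsilon$. The total change of $p/P$ after $T_b$ is thus $O(\epsilon^{-2}e^{-cT_b})$, and $p/P$ never leaves the ball. Then $\Omega_*\le T_b$ and $v_\infty=v+o(1)$.

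For $0<u_1<u_2\le1$, Eq.~(\ref{free}) now yields
\begin{multline*}
\limsup_{\epsilon\to0}\frac1\epsilon\,\mu\Big\{K'_\epsilon:u_1\le\frac{|Q|}\epsilon\le u_2,\ \Omega_*\le\frac\sigma\epsilon\Big\}\\
\le2\pi^2\ell J_0^2\int_{u_1}^{u_2}\Phi(\sigma u/J_0)\,du.
\end{multline*}
The same bound holds for $\Omega_*>\sigma/\epsilon$, with $1-\Phi$ in place of $\Phi$. Now let $s>0$ be a fixed number. Use $\sigma=s/u_1$ in the first bound and $\sigma=s/u_2$ in the second, and sum over finer and finer partitions of $[u_0,1]$. The omitted part $|Q|\le u_0\epsilon$ has measure at most $Cu_0\epsilon$, and we let $u_0\to0$. With $\gamma=2\pi^2\ell J_0^2$ we obtain, as $\epsilon\to0$,
\begin{align}
\epsilon^{-1}\mu\{K'_\epsilon:|Q|\Omega_*\le s\}&\le\gamma\,\Phi(s/J_0)+o(1),\nonumber\\
\epsilon^{-1}\mu\{K'_\epsilon:|Q|\Omega_*>s\}&\le\gamma\,[1-\Phi(s/J_0)]+o(1).\label{two}
\end{align}

Part (i) of Result 2 follows from Eqs.~(\ref{smallJ}) and (\ref{two}), by using the limits of $\Phi$ and then letting $J_1\to0$. For $K=M_T$ take $J_1=1/T$, so that $J_0\to1$ and $\gamma\to2\pi^2$. The two upper bounds in Eq.~(\ref{two}) then add up to the lower bound (\ref{lower}), so both are attained in the limit. This proves $\mu(K_\epsilon)/\epsilon\to2\pi^2$ and Eq.~(\ref{law1}).

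For the exponents let $\sigma\to\infty$. By Eq.~(\ref{vb}), outside a set of arbitrarily small relative measure, $v$ lies in $\Delta$ and is arbitrarily close to $b(T_b)$. The same is then true of $v_\infty$. For closed $B\subset\Delta$, Eqs.~(\ref{vol}) and (\ref{free}) give
\[
\limsup_{\epsilon\to0}\epsilon^{-1}\mu\{K'_\epsilon:v_\infty\in B\}\le\gamma\,\mathcal A(B)/\pi.
\]
For $K=M_T$, the law of $v_\infty$ therefore tends weakly to $\mathcal A/\pi$. Finally, Eq.~(\ref{kappa}) gives
\[
1-|v_\infty|^2=3\sum_{i<j}\kappa_i\kappa_j,\qquad d^2v_\infty=\frac{3\sqrt3}2\,d\kappa_1d\kappa_2,
\]
which turns $\mathcal A/\pi$ into Eq.~(\ref{law2}). This completes the proof of Result 2.

\section{Minimally Coupled Axion}
In model (a) we have
\begin{equation}
V=V_{\rm ax}(\psi)=m^2f^2\big[1-\cos(\psi/f)\big],\qquad h=\rho_0.
\end{equation}
Eq.~(\ref{hyp}) holds with $\lambda=0$. Both results therefore apply for all $m,f>0$, $\rho_0\ge0$ and $0\le w<1$.

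Outside type IX, Eq.~(\ref{ray2}) gives $\dot\Theta\ge0$, so a contracting solution never bounces. This holds in all three models. If $\rho_0>0$, then $3\Theta^2\ge\rho\to\infty$, and every such contracting solution is singular. The flat bounces of Ref.~\cite{sc} thus depend on the violation of the Null Energy Condition noted there.

Anisotropic curvature changes the nature of the critical law. In the flat isotropic case $P^2\ge\rho_0a^{3(1-w)}/3$, so Eq.~(\ref{ham}) gives $\Pi=Q+O(a^{9/2})$. For small $Q$, the kinetic energy of the Axion overtakes the fluid when $a^{3(1-w)}\simeq3Q^2/\rho_0$. The final regime thus begins at a power of $|Q|$. In types VIII and IX it begins at $a_*=e^{-s/|Q|}$, which is smaller than every power.

\section{Non-Minimally Coupled Axion}
In model (b) the Jordan frame action contains the Ricci scalar multiplied by $F/2$, where $F=1+U_0\phi^2$ and $U_0>0$. Multiplying the metric by $F$ brings it to our form, with
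\begin{gather}
\frac{d\phi}{d\psi}=\frac F{\sqrt{F+6U_0^2\phi^2}},\nonumber\\
V=V_{\rm ax}(\phi)/F^2,\qquad h=\rho_0F^{(3w-1)/2}.
\end{gather}
The function $d\phi/d\psi$ is at most $\sqrt F$ and has a bounded $\phi$ derivative. So $V$, $V_\psi$ and $V_{\psi\psi}$ are bounded. Moreover
\[
\Big|\frac{F_\psi}{2F}\Big|=\frac{U_0|\phi|}{\sqrt{F+6U_0^2\phi^2}}\le\alpha:=\sqrt{\frac{U_0}{1+6U_0}}<\frac1{\sqrt6},
\]
and $(\ln F)_{\psi\psi}$ is bounded. We may take $\lambda=\alpha(3w-1)_+$. Both results therefore hold for every $U_0>0$ when $w\le2/3$. For $w>2/3$ they hold when
\begin{equation}\label{Uc}
U_0<\frac{3(1-w)^2}{8(3w-2)}.
\end{equation}

This bound cannot be raised in the isotropic form of Result 1. Suppose that $U_0$ exceeds it, and that a flat isotropic solution with $\rho_0>0$ has $\Pi\to Q\ne0$. As $P^2=\Pi^2+Z$ decreases at a rate at least $3(1-w)Z$, the function $Z$ converges and is integrable. So $Z\to0$ and $|\psi|/\Omega\to\sqrt6$. But $\ln h/|\psi|\to\alpha(3w-1)$, which then forces $Z\to\infty$. No such solution exists.

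Outside type IX we have $|d\psi/d\Omega|\le\sqrt6$, so $h\ge ce^{-\Omega}$ if $\rho_0>0$. The density diverges, and again every contracting solution is singular. The Jordan scale factor $a/\sqrt F$ also decreases monotonically to zero. It does so in finite proper time, since $F\ge1$.

\section{Axion Interacting with Ordinary Matter}
In model (c) we have $V=V_{\rm ax}(\psi)$ and $h=\rho_0\psi_0\psi^2/2$, with $\rho_0\psi_0>0$. Eq.~(\ref{hyp}) holds with any small $\lambda>0$, so both results apply for all $0\le w<1$.

This interaction does not remove the singularity. Suppose that a contracting solution outside type IX had $\Theta\le\Theta_c$ forever. Since $\Theta$ is non-decreasing, $a\to0$, while $\rho\le3\Theta_c^2$. Hence $\psi\to0$ and $V\to0$. Eq.~(\ref{ray1}) would then give $\dot\Theta\ge\Theta^2/2$ at late times, which is a contradiction.

Every flat contracting solution therefore reaches zero volume in finite time. For almost all of them the field diverges rather than disperses. This corrects the conclusion of Ref.~\cite{sc} for positive matter energy. Indeed, the first integral obtained there,
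\[
\dot a^2=\frac{m^2a^2}2+\frac{2\rho_0\psi_0}a+\frac{a_0}{a^2},
\]
has no turning point when $a_0>0$ and $\rho_0\psi_0>0$.

\section{Conclusion}
We have determined the generic end state of singular homogeneous Axion collapse in Bianchi class A, with no integrability condition and no truncation of the potential. Under Eq.~(\ref{hyp}) it is a Kasner singularity with a divergent field, for each of the three interactions. The critical parameter is the limiting Axion momentum $Q$.

In types VIII and IX the critical layer has linear width, and the oscillations in it last for a number of e-folds of order $1/|Q|$. For the ensembles $M_T$, their duration and the final shape of the geometry follow the laws (\ref{law1}) and (\ref{law2}). These laws contain no trace of the Axion mass, the decay constant, the interaction or the fluid.

Our conclusions concern the classical homogeneous equations, and we have not matched the anisotropic solutions to an exterior. The order of magnitude law holds on every sufficiently large compact set of data, but the exact distributions are proved only for the ensembles $M_T$. Whether mixing drives every smooth ensemble to the law (\ref{law2}), as the billiard picture of Ref.~\cite{km} suggests, is not settled here.

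\end{document}
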